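\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Conservative matrix fields, their heights, and~factorial~reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
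We prove that factorial reduction, the cancellation behind Ap\'ery's
irrationality proofs, is automatic in conservative fields of $2\times2$
matrices. If such a field is balanced, has rational singular hyperplanes and
does not reduce to a single recurrence, then its reduced matrices grow at most
exponentially along every trajectory. Moreover, the rate of growth depends
continuously on the direction of the trajectory.
\end{abstract}

\section{Introduction}

In 1978, Ap\'ery \cite{apery} proved that $\zeta(3)$ is irrational by means of
a continued fraction whose convergents are read off from the products
\begin{equation}
  T(1)T(2)\cdots T(n),\qquad
  T(t)=\begin{pmatrix}0&-t^6\\1&34t^3+51t^2+27t+5\end{pmatrix}.
  \label{eq:apery}
\end{equation}
The entries of these products grow factorially. Their common divisor, however,
is so large that the quotients grow only exponentially. This phenomenon is
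called \emph{factorial reduction} \cite{bendavid,elimelech}. It is rare, and a
small change of the coefficients in \eqref{eq:apery} typically destroys it; see
\cite{elimelech}, as well as Zagier's search \cite{zagier} for similar
recurrences with integral solutions.

Ap\'ery \cite{apery2} found his fraction on the diagonal of a two-dimensional
array of compatible recurrences, a method developed at length by Cohen
\cite{cohen}. Such arrays are the path-invariant matrices of Gosper
\cite{gosper}, now known as \emph{conservative matrix fields}
\cite{david,elimelech,weinbaum}. For us, such a field of dimension $d$ is a
family of invertible $2\times2$ matrices $M_v(x)$ over
$\Q(x)=\Q(x_1,\ldots,x_d)$, indexed by $v\in\Z^d$, such that
\begin{equation}
  M_{v+w}(x)\doteq M_v(x)\,M_w(x+v). \label{eq:cmf}
\end{equation}
Here $\doteq$ means equality up to a nonzero scalar rational function. We
always scale $M_v$ to be \emph{primitive}, that is, to have coprime entries in
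$\Z[x]$, and we write $\deg M_v$ for the largest total degree of an entry. A
point $\xi\in\Q^d$ and a direction $v$ determine a \emph{trajectory}, along
which the matrices $M_{nv}(\xi)$ take the place of \eqref{eq:apery}. The
\emph{height} $h(A)$ of $A\in\GL_2(\Q)$ is the logarithm of the operator norm
of a multiple of $A$ with coprime integer entries. Thus a trajectory has
factorial reduction if $h(M_{nv}(\xi))=O(n)$.

Elimelech et al.\ \cite{elimelech} arrived at matrix fields by grouping
continued fractions that a computer search had selected for their factorial
reduction. They conjecture that the reduction is a signature of the formulas
for classical constants, and that these formulas are unified by matrix fields.
This raises the question whether the law \eqref{eq:cmf} is itself the cause of
the reduction. The proofs of factorial reduction known to us all use further
information about the solutions. They rely on binomial sums \cite{apery}, on
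formulas special to the field for $\zeta(3)$ \cite{david}, on integrals
\cite{beukers,rhinviola} or, more generally, on a geometric origin
\cite{andre}. No such description is known for an arbitrary solution of
\eqref{eq:cmf}. We answer the question under two hypotheses, both of which are
needed.

We call a field \emph{admissible} if, uniformly in $v$, the polynomial
$\det M_v$ has $2\deg M_v-O(1)$ linear factors over $\Q$, counted with
multiplicity. Equivalently, the field is \emph{balanced}, meaning that
$2\deg M_v-\deg\det M_v$ is bounded, and the nonlinear irreducible factors of
$\det M_v$ have bounded total degree. For this it suffices that, for each
standard basis vector $e_i$, the determinant of $M_{e_i}$ is a product of
$2\deg M_{e_i}$ linear factors. Admissibility is preserved by the \emph{gauge
transformations} $M_v(x)\mapsto G(x)^{-1}M_v(x)G(x+v)$ with
$G\in\GL_2(\Q(x))$.

We call a field \emph{degenerate} if there are an integer $m\geq1$, a nonzero
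linear form $\ell\colon\Z^d\to\Z$ and a gauge transformation over $\Qbar(x)$
after which $M_v$ is scalar for all $v\in m\Z^d$ with $\ell(v)=0$. Up to
scalars, all matrices then depend on $\ell(x)$ only, and the field on $m\Z^d$
amounts to a single recurrence. Finally, we put $|v|=|v_1|+\cdots+|v_d|$.

\begin{theorem}
  \label{thm:fr}
  Every admissible, nondegenerate conservative matrix field has factorial
  reduction along all trajectories. More precisely, for each $\xi\in\Q^d$ we
  have $h(M_v(\xi))=O(|v|)$, uniformly for those $v$ for which $M_v(\xi)$ is
  invertible.
\end{theorem}

\begin{remark}
  \label{rk:sharp}
  The two-dimensional fields given by $M_{e_i}=\diag(x_i,1)$ and by
  $M_{e_i}=\diag(x_i^2+1,x_i^2)$ show that neither half of admissibility can be
  dropped. In the second, starting from $\xi=(1,1)$, no prime
  $p\equiv3\pmod4$ ever cancels.

  To see that degenerate fields must be excluded, let $d=1$ and
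  $M_1(t)=\left(\begin{smallmatrix}0&-t^2\\1&1\end{smallmatrix}\right)$. This
  field is admissible, because $G=\diag(t,1)$ transforms $M_1$ into
  $\left(\begin{smallmatrix}0&-t\\t+1&1\end{smallmatrix}\right)$. We have
  $(1,1)M_1(1)\cdots M_1(n)=(q_n,q_{n+1})$, where $q_{n+1}=q_n-n^2q_{n-1}$ and
  \[
    \sum_{n\geq0}q_n\frac{z^n}{n!}=(1+iz)^{\alpha}(1-iz)^{\bar\alpha},
    \qquad \alpha=-\frac{1+i}{2}.
  \]
  For a prime $p\equiv3\pmod4$, the Leibniz rule gives
  $q_p\equiv i^p(\alpha^p-\alpha)+(-i)^p(\bar\alpha^p-\bar\alpha)\equiv2$ modulo
  $p$, and hence $q_{n+p}\equiv2q_n$. As $M_1(1),\ldots,M_1(p-1)$ are
  invertible modulo $p$, it follows that $p$ never divides both $q_n$ and
  $q_{n+1}$. The full power of $p$ in the determinant $n!^2$ therefore survives
  the reduction, and the height is at least $(\frac12+o(1))n\log n$.
\end{remark}

In applications one varies the direction $v$ in search of good rational
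approximations. Leibtag et al.\ \cite{leibtag} recently improved the
irrationality measures of $\zeta(2)$ and $\zeta(3)$ in this way. On the basis
of experiments, Weinbaum et al.\ \cite[Conjecture~2]{weinbaum} expect the
arithmetic quality of the approximations to vary continuously with the
direction. The next result proves this continuity for the height of the matrix.
Its case $u=0$ is Theorem~\ref{thm:fr}.

\begin{theorem}
  \label{thm:main}
  Let $M$ be admissible and nondegenerate, and let $\xi\in\Q^d$. There is a
  constant $C$ such that
  \begin{equation}
    h(M_v(\xi+u))\leq C\,|v|\log\left(2+\frac{|u|}{|v|}\right)
    \label{eq:main}
  \end{equation}
  whenever $u,v\in\Z^d$, $v\neq0$ and $M_v(\xi+u)$ is invertible. Consequently,
  among the $v\neq0$ for which $M_{nv}(\xi)$ is invertible for all large $n$,
  the rate
  \[
    \eta(v)=\limsup_{n\to\infty}\frac{h(M_{nv}(\xi))}{n|v|}
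  \]
  is a bounded and uniformly continuous function of $v/|v|$.
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:padic} bounds the matrices $M_v$ at almost all primes, and
  Theorem~\ref{thm:height} derives \eqref{eq:main} from these bounds. Since
  $h(AB)\leq h(A)+h(B)$ and $h(A^{-1})=h(A)$, we deduce from \eqref{eq:cmf} that
  \begin{equation}
    |h(M_v(\xi))-h(M_w(\xi))|\leq C\,|w-v|\log\left(2+\frac{|v|}{|w-v|}\right)
    \label{eq:diff}
  \end{equation}
  if $v\neq w$ and both matrices are invertible. In particular, consecutive
  terms of the sequence $h(M_{nv}(\xi))$ differ by $O(\log n)$, so that
  $\eta(mv)=\eta(v)$ for $m\geq1$. Two directions may therefore be represented
  by vectors with $|v|=|w|$. Applying \eqref{eq:diff} to $nv$ and $nw$ gives
  $|\eta(v)-\eta(w)|\leq C\varepsilon\log(2+1/\varepsilon)$, where
  $\varepsilon=|w-v|/|v|$.
\end{proof}

\begin{example}
  The field for $\zeta(3)$ from \cite{david,weinbaum} is generated, in the
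  variables $(x,y)$, by
  \begin{align*}
    M_{e_1}&=\begin{pmatrix}0&-x^3\\(x+1)^3&x^3+(x+1)^3+2y(y-1)(2x+1)\end{pmatrix},\\
    M_{e_2}&=\begin{pmatrix}y^3-2xy^2+2x^2y-x^3&-x^3\\x^3&y^3+2xy^2+2x^2y+x^3\end{pmatrix}.
  \end{align*}
  Its diagonal through $(1,1)$ encodes Ap\'ery's recurrence. The determinants
  are $x^3(x+1)^3$ and $y^6$, so the field is admissible. Because
  $M_{e_1}(-1,y)M_{e_1}(0,y)\neq0$, no linear factor cancels in the products
  along either axis, and Lemma~\ref{lem:walls} gives $\deg M_v=3|v|+O(1)$. The
  field is therefore nondegenerate. Our theorems apply to it for all rational
  starting points and all directions, without any formula for the solutions.
\end{example}

\begin{example}
  The conjecture in \cite{weinbaum} concerns a single ratio of matrix
  coefficients, for matrices of any size. In that generality continuity can
  fail, even for constant matrices with eigenvalues of distinct moduli. Take
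  $M_v=\diag(2^{v_1},2^{v_2},1)$ and $v=(a,b)$ with coprime $a>b>0$, and let
  \[
    s_n=\frac{2^{an}+2^{bn}-2}{2^{an}-2\cdot2^{bn}+1}.
  \]
  The greatest common divisor of numerator and denominator is $2^n-1$ or
  $3(2^n-1)$. If $q_n$ is the reduced denominator, then
  $|s_n-1|=q_n^{-\kappa+o(1)}$ with $\kappa=(a-b)/(a-1)$. This exponent equals
  $1$ at $v=(2,1)$, but tends to $1/2$ along $v=(2m+1,m)$.
\end{example}

\begin{remark}
  The idea of the proof is as follows. Crossing a singular hyperplane produces
  a matrix of rank one, which makes the field triangular on distant integer
  translates of that hyperplane. There the cancellation is that of a
  hypergeometric term. The translates are $p$-adically dense, so the
  cancellation spreads to the whole space. The use of $p$-adic continuity in
  the parameters goes back to Dwork's work on hypergeometric functions
  \cite{dwork}, and Theorem~\ref{thm:padic} is modelled on the bounds of Dwork
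  and Robba \cite{dworkrobba} for differential equations. The multiplicities in
  Lemma~\ref{lem:walls} are a variant of van Hoeij's valuation growths
  \cite{vanhoeij}.
\end{remark}

\section{Walls and invariant lines}\label{sec:walls}

The facts about trees that we need can be found in \cite[I.6 and II.1]{serre}.
Let $F$ be a field with a discrete valuation $\nu$. For $A\in\GL_2(F)$, the
number
\[
  \delta_\nu(A)=\nu(\det A)-2\min_{i,j}\nu(A_{ij})
\]
is the distance from the base vertex $o$ to $Ao$ in the Bruhat--Tits tree of
$\nu$. It is nonnegative, is unchanged if $A$ is scaled, and satisfies
\begin{equation}
  \delta_\nu(AB)\leq\delta_\nu(A)+\delta_\nu(B),\qquad
  \delta_\nu(A^{-1})=\delta_\nu(A). \label{eq:sub}
\end{equation}
A group of automorphisms of a tree with a bounded orbit fixes a vertex or the
midpoint of an edge. For a single automorphism $g$, the \emph{translation
length}
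\begin{equation}
  \lim_{n\to\infty}\frac{\dist(o,g^no)}{n}
  =\max\{0,\dist(o,g^2o)-\dist(o,go)\} \label{eq:tau}
\end{equation}
vanishes exactly if $g$ has a fixed point. If $F=\Q(x)$ and the shift
$x\mapsto x+u$ preserves $\nu$, then
\begin{equation}
  g_u\colon B(x)o\mapsto M_u(x)B(x+u)o \label{eq:g}
\end{equation}
is an automorphism of the tree, and $g_u^n=g_{nu}$ by \eqref{eq:cmf}.

For a primitive matrix $A$, the valuation $-\deg$ gives
$\delta_\infty(A)=2\deg A-\deg\det A$, and an irreducible polynomial $P$ gives
$\delta_P(A)=\ord_P\det A$. Admissibility says that
$\delta_\infty(M_v)+\sum_{\deg P>1}\delta_P(M_v)\deg P$ is bounded. The
sufficient condition and the gauge invariance stated in the introduction thus
follow from \eqref{eq:sub}.

We shall use \eqref{eq:cmf} mostly in the form
\begin{equation}
  M_u(x)M_w(x+u)\doteq M_w(x)M_u(x+w). \label{eq:comm}
\end{equation}
The line spanned by a vector $\psi(x)$ is \emph{$u$-invariant} if
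$M_u(x)\psi(x+u)\doteq\psi(x)$. By Gauss's lemma, $\det M_v$ divides, in
$\Z[x]$, the product of the translates of the $\det M_{e_i}$ met on any lattice
path from $0$ to $v$. Hence the linear factors of all the $\det M_v$ define
hyperplanes that lie in finitely many \emph{families}
\[
  H_j=\{x:\ell(x)=c+j\},\qquad j\in\Z,
\]
where $c\in\Q$ and $\ell\colon\Z^d\to\Z$ is linear and surjective. We write
$\mathcal L$ for the finite set of forms $\ell$ that occur, taken up to sign.

\begin{lemma}
  \label{lem:walls}
  Fix a family $(H_j)$ and $w\in\Z^d$ with $\ell(w)=1$. There are integers
  $m\geq0$ and $J\geq1$ with the following properties.
  \begin{enumerate}
    \item[\textup{(a)}] We have $\sum_j\ord_{H_j}\det M_v=m|\ell(v)|+O(1)$,
    uniformly in $v$.
    \item[\textup{(b)}] For $|j|\geq J$, the restrictions to $H_j$ of $M_w$ and
    of all $M_u$ with $u\in\ker\ell$ are invertible over the function field of
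    $H_j$.
    \item[\textup{(c)}] If $m>0$, then there is a line over the function field
    of $H_{-J}$ that is $u$-invariant for all $u\in\ker\ell$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $\delta_j$ for the distance attached to $\ord_{H_j}$, and note that
  $\delta_j(A(x+v))=\delta_{j+\ell(v)}(A)$. Choose $J$ such that, for
  $|j|\geq J$, the function $\delta_j$ vanishes on $M_w$ and on $M_u$ for $u$ in
  a basis of $\ker\ell$. Then (b) follows from \eqref{eq:sub}. Put $T=M_{2Jw}$
  and $m=\delta_{-J}(T)$. For $u\in\ker\ell$ we have
  \begin{equation}
    M_u(x)T(x+u)\doteq T(x)M_u(x+2Jw), \label{eq:T}
  \end{equation}
  which gives $\delta_j(M_u)\leq2\delta_j(T)$ for $|j|<J$. So
  $\sum_j\delta_j(M_u)$ is bounded on $\ker\ell$, and by \eqref{eq:sub} it is
  enough to prove (a) for $v=nw$ with $n>0$.

  Seen from $H_j$, the matrix $M_{nw}$ is the product of the steps $M_w$ at the
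  levels $j,\ldots,j+n-1$. If $j\leq-J$ and $j+n\geq J$, then
  $\delta_j(M_{nw})=m$, and there are $n+O(1)$ such $j$. If $j\geq J$ or
  $j+n\leq-J$, then $\delta_j(M_{nw})=0$. Fewer than $4J$ values of $j$ remain,
  and each contributes at most $\sum_i\delta_i(M_w)$. This proves (a).

  If $m>0$, then $T$ has rank one on $H_{-J}$, since it is primitive. By (b),
  neither side of \eqref{eq:T} vanishes on $H_{-J}$, so the relation can be
  restricted to that hyperplane. Comparing the images of the two sides shows
  that the image of $T$ is $u$-invariant.
\end{proof}

A family with $m>0$ is called a \emph{wall}. To treat fields whose walls are
all parallel, we need a fact about a single recurrence.

\begin{lemma}
  \label{lem:bounded}
  Let $K$ be algebraically closed of characteristic $0$, and let
  $A\in\GL_2(K(t))$. Suppose that the products $A(t)A(t+1)\cdots A(t+n-1)$,
  scaled to have coprime polynomial entries, have bounded degree. Then there is
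  a nonzero $\psi\in K(t)^2$ with $A(t)\psi(t+1)\doteq\psi(t)$.
\end{lemma}

\begin{proof}
  Hypothesis and conclusion are gauge invariant. Let $A$ have coprime
  polynomial entries. Suppose that $\det A$ has two zeros in one class modulo
  $\Z$, and let $c$ be the largest zero in that class. By the Smith normal
  form, $A=EA'$ with polynomial matrices such that $\det E$ vanishes only at
  $c$ and $\det A'(c)\neq0$. The gauge transformation by $E$ replaces $A$ with
  $A'(t)E(t+1)$ and moves the zero from $c$ to $c-1$. Removing a common factor
  creates no new zeros. After finitely many such steps, no two distinct zeros
  of $\det A$ differ by an integer.

  At any point, at most one factor of $A(t)\cdots A(t+n-1)$ is now singular,
  and that factor is nonzero. The product therefore has coprime entries, and
  its determinant has degree $n\deg\det A$. Hence $A\in\GL_2(K[t])$.

  The automorphism $B(t)o\mapsto A(t)B(t+1)o$ of the tree of $-\deg$ has a
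  bounded orbit. It moves $o$ by the even distance $2\deg A$, so it inverts no
  edge and fixes a vertex. Every vertex has the form $U\diag(t^m,1)o$ with
  $U\in\GL_2(K[t])$ and $m\geq0$ \cite[II.1.6]{serre}. After the gauge
  transformation by $U$, all entries of $\diag(t^{-m},1)A(t)\diag((t+1)^m,1)$
  have degree at most $0$. If $m>0$, then $A$ is upper triangular. If $m=0$,
  then $A$ is constant and has an eigenvector.
\end{proof}

\begin{theorem}
  \label{thm:structure}
  An admissible, nondegenerate field either has two walls that are not
  parallel, or has a line in $\Qbar(x)^2$ that is $u$-invariant for all
  $u\in2\Z^d$.
\end{theorem}

\begin{proof}
  Suppose that neither alternative holds. Choose lattice coordinates in which
  all walls, if any, are parallel to $x_d=0$. By Lemma~\ref{lem:walls}(a) and
  admissibility, $\deg M_v$ is bounded for $v_d=0$. This property and the
  absence of an invariant line are preserved by gauge transformations over
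  $\Qbar(x)$. We show by induction on $i\leq d-1$ that such a transformation
  makes $M_{me_1},\ldots,M_{me_i}$ scalar for some $m\geq1$. For $i=d-1$ this
  contradicts nondegeneracy.

  Assume the claim for $i-1$. By \eqref{eq:comm}, every $M_w$, as an element of
  $\PGL_2$, is periodic in $x_1,\ldots,x_{i-1}$ and hence independent of these
  variables. So it is defined over $K(t)$, where $t=x_i$ and
  $K=\Qbar(x_{i+1},\ldots,x_d)$. Let $S$ be the set of lines in
  $\overline K(t)^2$ that are $me_i$-invariant for some $m\geq1$. It is nonempty
  by Lemma~\ref{lem:bounded}. It is stable under the Galois group of
  $\overline K/K$. By \eqref{eq:comm}, it is also stable under the maps
  $\psi(x)\mapsto M_w(x)\psi(x+w)$, however the shift is extended to
  $\overline K$.

  Suppose that $|S|\leq2$. Then $S$ is the zero set of a binary form of degree
  $|S|$ over $K(t)$. If that form is quadratic, its discriminant is invariant
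  modulo squares under all shifts. A squarefree polynomial with this property
  is constant, so the discriminant is a square. In either case the lines in $S$
  are defined over $K(t)$. They are permuted by $\Z^d$ and thus fixed by
  $2\Z^d$, contrary to our assumption.

  Hence three lines are $me_i$-invariant for a common $m$. If
  $G\in\PGL_2(\overline K(t))$ sends $0,1,\infty$ to these lines, then
  $G(t)^{-1}M_{me_i}(t)G(t+m)=1$. This equation determines $G$ up to a right
  factor that is periodic, and therefore constant in $t$. Normalised by
  $G(t_0)=1$ for a suitable $t_0\in\Q$, the element $G$ is Galois invariant and
  lies in $\PGL_2(K(t))$. It does not involve $x_1,\ldots,x_{i-1}$, so the gauge
  transformation by $G$ completes the induction step.
\end{proof}

\section{Bounds at almost all primes}\label{sec:padic}

Let $p$ be a prime, $k\geq0$ an integer, and $a\in\Q^d$ a $p$-integral point.
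For $f\in\Q[x]$, we let $\nu_{a,k}(f)$ be the least $p$-adic order of a
coefficient of $f(a+p^kt)$, where $t=(t_1,\ldots,t_d)$ are indeterminates. By
Gauss's lemma this defines a discrete valuation of $\Q(x)$, and we denote the
corresponding distance by $\delta_{a,k}$. The valuation depends only on $a$
modulo $p^k$, does not depend on the choice of lattice coordinates, and
satisfies
\[
  \nu_{a,k}(f(x+v))=\nu_{a+v,k}(f).
\]
In particular, it is preserved by the shifts in $p^k\Z^d$.

We call $u\in\Z^d$ \emph{tame} if, for all but finitely many $p$ and for all
$a$ and $k$, the sequence $\delta_{a,k}(M_{np^ku})$, $n\geq1$, is bounded. We
first consider systems with an invariant line.

\begin{lemma}
  \label{lem:triangular}
  Let $y=(y_1,\ldots,y_s)$ and $u\in\Z^s$. Let $B_1,B_2,\ldots$ be matrices over
  $\Q[y]$, with nonzero determinants, such that
  \[
    B_n(y)\doteq B_1(y)B_1(y+u)\cdots B_1(y+(n-1)u).
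  \]
  Suppose that $\det B_n$ has $2\deg B_n-O(1)$ linear factors over $\Q$ that are
  not fixed by the shift $y\mapsto y+u$. Suppose also that
  $B_1(y)\psi(y+u)\doteq\psi(y)$ for some nonzero $\psi\in\Qbar(y)^2$. Then, for
  all but finitely many $p$ and all $a$ and $k$, the sequence
  $\delta_{a,k}(B_{np^k})$ is bounded.
\end{lemma}

\begin{proof}
  Scale $\psi$ to have coprime entries in $F[y]$, where $F$ is a number field.
  Then
  \[
    B_n(y)\psi(y+nu)=\alpha_n\psi(y),\qquad
    \adj B_n(y)\,\psi(y)=\beta_n\psi(y+nu),
  \]
  where $\alpha_n\beta_n=\det B_n$. By coprimality, $\alpha_n$ and $\beta_n$ are
  polynomials, and both have degree at most $\deg B_n$. Their degrees add up to
  $2\deg B_n-O(1)$, and so they differ by $O(1)$. If $G\in\SL_2(F(y))$ has first
  column $\psi$, then
  \begin{equation}
    G(y)^{-1}B_n(y)G(y+nu)\doteq\begin{pmatrix}r_n&*\\0&1\end{pmatrix},\qquad
    r_n=\frac{\alpha_n}{\beta_n}=\prod_{j=0}^{n-1}r_1(y+ju).
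    \label{eq:tri}
  \end{equation}
  Since $\deg r_n=n\deg r_1$ is bounded, $\deg r_1=0$.

  Write $r_1=\rho\prod_iL_i^{\epsilon_i}$ with $\epsilon_i=\pm1$, where the
  $L_i\in\Z[y]$ are the linear factors over $\Q$ of its numerator and
  denominator for which $b_i=L_i(y+u)-L_i(y)$ is nonzero. By hypothesis,
  $\prod_{j<n}\rho(y+ju)$ has, in lowest terms, a numerator and denominator of
  bounded degree. Hence the exponents of the irreducible factors of $\rho$ sum
  to zero along each orbit of the shift. This means that
  $\rho=\gamma f(y+u)/f(y)$ with $\gamma\in F^\times$ and $f\in F(y)^\times$.
  Because $\deg r_1=0$, we obtain $\sum_i\epsilon_i=0$.

  Let $p$ divide none of the $b_i$, and let $\gamma$ be a unit at a place of $F$
  above $p$. We use this place to extend $\nu_{a,k}$ to $F(y)$. Put $N=p^k$. As
  $j$ runs from $0$ to $N-1$, the numbers $L_i(a)+jb_i$ run through all residues
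  modulo $N$. Therefore
  \[
    \sum_{j=0}^{N-1}\nu_{a,k}(L_i(y+ju))
    =\sum_{j=0}^{N-1}\min\{k,\ord_p(L_i(a)+jb_i)\}
  \]
  does not depend on $i$. Moreover, $f(y+Nu)$ and $f(y)$ have the same
  valuation. It follows that $\nu_{a,k}(r_N)=0$. Take the triangular matrix in
  \eqref{eq:tri} with $n=N$. Any product of its translates by multiples of $Nu$
  has units on the diagonal, and its upper right entry has valuation bounded
  below. The translates of $G$ by multiples of $Nu$ all have the same
  $\delta_{a,k}$, so the claim follows from \eqref{eq:sub}.
\end{proof}

The next lemma carries this conclusion from one hyperplane to the whole space.

\begin{lemma}
  \label{lem:transfer}
  Let $M$ be admissible, and let $\ell$ be the linear form of a wall. If
  $\ell(u)=0$ and $\ell'(u)\neq0$ for all other $\ell'\in\mathcal L$, then $u$ is
  tame.
\end{lemma}

\begin{proof}
  We use the notation of Lemma~\ref{lem:walls}, in lattice coordinates
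  $x=(x_1,y)$ with $\ell=x_1$ and $w=e_1$, and we regard $u$ as a shift of $y$.
  Let $B_n(y)=M_{nu}(c-J,y)$. By Lemma~\ref{lem:walls}(a), only $O(1)$ linear
  factors of $\det M_{nu}$ are parallel to the wall. The others restrict to
  linear factors of $\det B_n$ that are not fixed by the shift. Since
  $\deg B_n\leq\deg M_{nu}$, admissibility and Lemma~\ref{lem:walls}(b),(c) show
  that Lemma~\ref{lem:triangular} applies. Let $p$ be a prime for which its
  conclusion holds, such that $c$ is $p$-integral and $p>18\deg M_u$.

  Fix $k$, put $N=p^k$, and let $\nu'$ be the valuation $\nu_{0,k}$ of $\Q(y)$.
  For $j\leq-J$, consider the translation lengths
  \[
    \tau=\lim_{n\to\infty}\frac{\delta_{a,k}(M_{nNu})}{n},\qquad
    \tau_j=\lim_{n\to\infty}\frac{\delta_{\nu'}(M_{nNu}(c+j,y))}{n}.
  \]
  By \eqref{eq:comm}, the numbers $\delta_{a,k}(M_{nNu})$ and
  $\delta_{a+v,k}(M_{nNu})$ differ by at most $2\delta_{a,k}(M_v)$. So $\tau$
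  does not depend on $a$. In the same way, restricting \eqref{eq:comm} to $H_j$
  gives $\tau_j=\tau_{j+1}$ for $j<-J$. By the choice of $p$ we have
  $\tau_{-J}=0$, and so all $\tau_j$ vanish. It remains to find one $j\leq-J$
  with $\tau=\tau_j$.

  Let $f$ be one of the nonzero entries, or the determinant, of $M_{Nu}$ or
  $M_{2Nu}$. Factor it as $f=f_0\prod_\theta(x_1-\theta)$ over an algebraic
  closure of $\Q(y)$, to which we extend $\nu'$. For $p$-integral $b\in\Q$,
  \begin{align*}
    \nu_{(b,0),k}(f)&=\nu'(f_0)+\sum_\theta\min\{k,\nu'(b-\theta)\},\\
    \nu'(f(b,y))&=\nu'(f_0)+\sum_\theta\nu'(b-\theta).
  \end{align*}
  For each $\theta$, the inequality $\nu'(b-\theta)>k$ holds for $b$ in at most
  one residue class modulo $pN$. Since $\deg M_{nu}\leq n\deg M_u$, the
  polynomials $f$ have together at most $18N\deg M_u<pN$ roots. Hence there is a
  residue class of $b$ on which the two valuations agree for all these $f$. That
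  class contains a number $b=c+j$ with $j\leq-J$. For this $j$, formula
  \eqref{eq:tau} gives $\tau=\tau_j=0$. Thus $g_{Nu}$ has a fixed point, and its
  orbits are bounded.
\end{proof}

We now make the bounds explicit in $k$ and uniform in $p$.

\begin{theorem}
  \label{thm:padic}
  Let $M$ be admissible and nondegenerate. There is a constant $C_0$ such that,
  for all but finitely many $p$ and for all $a$, $k$ and $v$,
  \begin{equation}
    \delta_{a,k}(M_v)\leq C_0k. \label{eq:padic}
  \end{equation}
\end{theorem}

\begin{proof}
  We claim that there are $d$ linearly independent tame vectors. In the first
  case of Theorem~\ref{thm:structure}, the vectors provided by
  Lemma~\ref{lem:transfer} span two different hyperplanes of $\Q^d$. In the
  second case, Lemma~\ref{lem:triangular} applies to $B_n=M_{nu}$ for every
  $u\in2\Z^d$ on which no $\ell\in\mathcal L$ vanishes. This proves the claim.

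  Discard the finitely many primes that are exceptional for these $d$ vectors.
  For given $p$ and $k$ there are only finitely many valuations $\nu_{a,k}$, and
  the shifts permute them. By \eqref{eq:cmf} and \eqref{eq:sub}, the numbers
  $\delta_{a,k}(M_v)$ are therefore bounded for $v$ in a sublattice of finite
  index, and then for all $v$. In particular, every $g_v$ with $v\in p^k\Z^d$
  has a fixed point in the tree of $\nu_{a,k}$.

  Choose a primitive vector on which no $\ell\in\mathcal L$ vanishes, complete
  it to a basis, and add large multiples of it to the other basis vectors. In
  the resulting coordinates,
  \begin{equation}
    \ell(e_i)\neq0\qquad\text{for all $\ell\in\mathcal L$ and all $i$.}
    \label{eq:generic}
  \end{equation}
  Fix $e=e_i$, and let $\sigma_k$ be the supremum of $\delta_{a,k}(M_{ne})$ over
  all $a$ and all $n\geq0$. By \eqref{eq:sub}, it suffices to show that
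  $\sigma_k=O(k)$, uniformly in $p$. We have $\sigma_0=0$ unless $p$ divides the
  polynomial $\det M_e$. So let $k\geq1$ and $N=p^k$.

  We first show that only $n\leq N$ matters. If an automorphism $g$ of a tree
  has a fixed point, then, for every vertex $z$ and every $s\geq0$,
  \begin{equation}
    \dist(o,g^sz)\leq\max\{\dist(o,z),\dist(o,go),\dist(z,gz)\}.
    \label{eq:max}
  \end{equation}
  Indeed, let $o'$ and $z'$ be the fixed points nearest to $o$ and $z$. The
  left-hand side is at most $\dist(o,o')+\dist(o',z')+\dist(z',z)$. This sum
  equals $\dist(o,z)$ if $o'\neq z'$, and it is the mean of $\dist(o,go)$ and
  $\dist(z,gz)$ otherwise. For $n=sN+r$ with $0\leq r<N$, we apply
  \eqref{eq:max} to $g=g_{Ne}$ and $z=M_{re}o$ and obtain
  \[
    \delta_{a,k}(M_{ne})\leq
    \max\{\delta_{a,k}(M_{re}),\delta_{a,k}(M_{Ne}),\delta_{a+re,k}(M_{Ne})\}.
  \]

  Now let $0\leq n\leq N$. Every nonzero polynomial $f$ satisfies
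  $0\leq\nu_{a,k}(f)-\nu_{a,k-1}(f)\leq\deg f$. Hence
  \[
    \delta_{a,k}(M_{ne})-\delta_{a,k-1}(M_{ne})
    \leq\nu_{a,k}(\det M_{ne})-\nu_{a,k-1}(\det M_{ne}).
  \]
  By admissibility, the nonlinear factors of $\det M_{ne}$ contribute $O(1)$ to
  the right-hand side. The linear factors are among the $L(x+je)$, where
  $0\leq j<n$ and $L\in\Z[x]$ runs through the linear factors of $\det M_e$. By
  \eqref{eq:generic}, we may assume that $p\nmid L(e)-L(0)$ for all these $L$.
  Then $L(x+je)$ contributes only if $N$ divides $L(a+je)$, which happens for at
  most one $j$. Therefore $\sigma_k\leq\sigma_{k-1}+O(1)$, with a constant
  independent of $p$ and $k$.
\end{proof}

\section{Proof of the height estimate}\label{sec:height}

For $A\in\GL_2(\Q)$, write $\delta_p(A)$ for the distance attached to $\ord_p$.
Scaling $A$ to have coprime integer entries shows that
\begin{equation}
  2h(A)=\log\frac{\|A\|^2}{|\det A|}+\sum_p\delta_p(A)\log p.
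  \label{eq:height}
\end{equation}
To estimate the terms of this sum we use the following elementary lemma. In it,
$D_n=\lcm(1,\ldots,n)$, so that $\log D_n=O(n)$ by Chebyshev's bound.

\begin{lemma}
  \label{lem:ap}
  Let $m$ run through the nonzero terms of an arithmetic progression of $n$
  integers with difference $b\neq0$. Suppose that $X\geq2n$ and $|m|\leq X$ for
  all $m$. Then each of the sums
  \[
    \sum_m\log\frac{X}{|m|},\qquad
    \sum_m\log\frac{|m|}{\gcd(m,D_n)},\qquad
    \sum_m\ord_pm
  \]
  is $O(n\log(X/n))$, with a constant depending only on $b$.
\end{lemma}

\begin{proof}
  The terms are distinct, so the first sum is at most
  $2\sum_{i=1}^n\log(X/i)\leq2n\log(eX/n)$. For the second, note that
  $\sum_m\log|m|\leq n\log X$, while
  \[
    \sum_m\log\gcd(m,D_n)\geq
    \sum_{p^i\leq n,\;p\nmid b}\left(\left\lfloor\frac{n}{p^i}\right\rfloor-1\right)\log p
    =n\log n-O(n).
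  \]
  For the third, let $m_0$ be a term of largest $p$-adic order. Every other term
  satisfies $\ord_pm\leq\ord_p(m-m_0)$. The sum is thus at most
  $\log_2X+n\ord_pb+2\ord_pn!$, and $\log X\leq n+\log(X/n)$.
\end{proof}

\begin{theorem}
  \label{thm:height}
  If an admissible field satisfies \eqref{eq:padic} for all but finitely many
  $p$, then it satisfies \eqref{eq:main} for every $\xi\in\Q^d$.
\end{theorem}

\begin{proof}
  A change of lattice coordinates only affects the constant in \eqref{eq:main},
  so we assume \eqref{eq:generic}. Let $q$ be a common denominator of the
  coordinates of $\xi$, and put
  \[
    a=\xi+u,\qquad n=|v|,\qquad R=2(n+|u|),\qquad E=n\log(R/n).
  \]
  Then $n=O(E)$ and $\log R=O(E)$, and we have to show that $h(M_v(a))=O(E)$.
  All implied constants depend only on $M$ and $\xi$.

  Join $0$ to $v$ by $d$ segments parallel to the axes. This gives a
  factorisation in $\Z[x]$ of the form
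  \begin{equation}
    \det M_v=c_v\,Q_v\prod_{L\in\mathcal S}L. \label{eq:det}
  \end{equation}
  Here $c_v$ divides $c^n$ for a fixed nonzero integer $c$. By admissibility,
  $Q_v$ is a product of $O(1)$ translates of fixed polynomials by vectors of
  length at most $n$. The multiset $\mathcal S$ of linear factors is contained
  in a union of $O(1)$ sequences $L_0(x+w+je_i)$, $0\leq j<n$, where $L_0$
  divides $\det M_{e_i}$ and $|w|\leq n$. No factor in \eqref{eq:det} vanishes
  at $a$. Thus $Q_v(a)$ is a nonzero rational number of bounded denominator and
  of size $R^{O(1)}$. By \eqref{eq:generic}, the integers $qL(a)$ lie in $O(1)$
  progressions to which Lemma~\ref{lem:ap} applies, with $X$ a fixed multiple of
  $R$. All summands in that lemma are nonnegative, so we may restrict its sums
  to $\mathcal S$.

  \emph{Exceptional primes.} Call $p$ exceptional if it divides $cq$ or if
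  \eqref{eq:padic} fails for it. For each of these finitely many primes,
  $\deg M_v=O(n)$ and the third estimate of Lemma~\ref{lem:ap} give
  \[
    \delta_p(M_v(a))\leq\ord_p\det M_v(a)+2\deg M_v\cdot\ord_pq=O(E).
  \]

  \emph{The other primes.} Take $k=\ord_pD_n$. For $f\in\Z[x]$ we have
  $0\leq\nu_{a,k}(f)\leq\ord_pf(a)$, and also
  $\nu_{a,k}(f)\geq\min\{k,\ord_pf(a)\}$. Consequently,
  \begin{align*}
    \delta_p(M_v(a))
    &\leq\delta_{a,k}(M_v)+\ord_p\det M_v(a)-\nu_{a,k}(\det M_v)\\
    &\leq C_0\ord_pD_n+\ord_pQ_v(a)
      +\sum_{L\in\mathcal S}\ord_p\frac{qL(a)}{\gcd(qL(a),D_n)}.
  \end{align*}
  Multiply by $\log p$ and sum. The three terms contribute $O(n)$, $O(\log R)$
  and, by the second estimate of Lemma~\ref{lem:ap}, $O(E)$.

  \emph{The real place.} For $A\in\GL_2(\Q(x))$, put
  \[
    \Delta(A)=\int\log\frac{\|A(a+Rt)\|^2}{|\det A(a+Rt)|}\,dt,
  \]
  where the integral is the mean over the torus $|t_1|=\cdots=|t_d|=1$. The
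  function $\Delta$ is unchanged by scaling and satisfies \eqref{eq:sub}. For a
  fixed polynomial matrix $A$ and $|w|\leq R$, we have
  \begin{equation}
    \Delta(A(x+w))\leq\delta_\infty(A)\log R+O(1). \label{eq:Delta}
  \end{equation}
  Indeed, the entries of $A(a+w+Rt)$ are $O(R^{\deg A})$ on the torus, and its
  determinant, as a polynomial in $t$, has a coefficient equal to a fixed
  nonzero multiple of $R^{\deg\det A}$. It remains to use Mahler's inequality
  \cite{mahler}: the geometric mean on the torus of a polynomial of bounded
  degree is at least a positive constant times the modulus of any coefficient.

  As the field is balanced, the action \eqref{eq:g} of $\Z^d$ on the tree of
  $-\deg$ has a bounded orbit. Hence $2\Z^d$ fixes a vertex $Go$, and the field
  $M'_w(x)=G(x)^{-1}M_w(x)G(x+w)$ satisfies $\delta_\infty(M'_{\pm2e_i})=0$. Up
  to a scalar, $M_v$ is a product of at most $n$ translates of the matrices
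  $M'_{\pm2e_i}$ and of one translate each of $G$, of $G^{-1}$ and of some
  $M'_w$ with $w\in\{0,\pm1\}^d$. So \eqref{eq:Delta} gives
  $\Delta(M_v)=O(n+\log R)$.

  Finally, $\log\|M_v(a+Rt)\|$ is subharmonic in each $t_i$, so its value at
  $t=0$ is at most its mean over the torus. With \eqref{eq:det} we obtain
  \begin{align*}
    \log\frac{\|M_v(a)\|^2}{|\det M_v(a)|}
    &\leq\Delta(M_v)+\int\log\frac{|\det M_v(a+Rt)|}{|\det M_v(a)|}\,dt\\
    &\leq O(n+\log R)+\sum_{L\in\mathcal S}\log\frac{X}{|qL(a)|}.
  \end{align*}
  This is $O(E)$ by the first estimate of Lemma~\ref{lem:ap}. Inserting the
  three bounds in \eqref{eq:height} completes the proof.
\end{proof}

\section{Conclusions}

For admissible fields of $2\times2$ matrices, factorial reduction follows from
the compatibility of the recurrences alone, as soon as the field does not
reduce to a single recurrence. Read in the other direction,
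Theorem~\ref{thm:fr} is an obstruction. A recurrence without factorial
reduction, such as the one in Remark~\ref{rk:sharp}, is not a trajectory of any
admissible, nondegenerate field. We do not know whether every admissible
recurrence with factorial reduction is such a trajectory.

The alternative between a single recurrence and good arithmetic resembles the
theorem of Corlette and Simpson \cite{corlettesimpson} on local systems of rank
two, which, under suitable hypotheses, either come from a curve or are of
geometric origin. It suggests asking whether the solutions of every admissible,
nondegenerate field are given by period integrals. Our proof produces no such
integrals. It also does not show that the upper limit defining $\eta(v)$ is a
limit.

The size of the matrices enters through Lemma~\ref{lem:walls}(c), where one
invariant subspace makes a $2\times2$ system triangular. For larger matrices
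the literal analogue of Theorem~\ref{thm:fr} is false, as one sees from the
direct sum of the recurrence in Remark~\ref{rk:sharp} with a copy of it in a
second variable. It would be desirable to find a condition on the walls that
implies factorial reduction for the larger fields used in \cite{leibtag}.

\end{document}
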